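\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Vacuum formation and classical solvability for viscous mean field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-dependent second-order mean field games on the torus with the congestion Hamiltonian $c(m)|p|^\gamma/\gamma$, where $c$ may blow up at $m=0$. For Lions' model $c(m)=m^{-\alpha}$, classical solutions are known to exist for short times, and it has been an open question whether the density stays positive over an arbitrary horizon. We answer it in the negative in every dimension, for all $1<\gamma\le2$ and $0<\alpha<4(\gamma-1)/\gamma$. For suitable smooth data there is no classical solution, and the equilibria of the regularized models tend to zero on an open space--time cylinder, although the diffusion is nondegenerate. In the opposite direction, for $\gamma=2$ we prove an explicit lower bound on the density. It gives classical solutions for all smooth data with bounded running cost when $\int_0^1 dm/(mc(m))=\infty$, and under an explicit size condition otherwise. The lower bound is a continuum counterpart of the interiority estimate that Gangbo, Munoz, Wu and Zhang \cite{GMWZ} introduced on finite graphs.
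\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the positivity of the density in the mean field game (MFG) system with congestion
\begin{equation}\label{eq:mfg}
\begin{cases}
-\partial_tu-\Delta u+\frac1\gamma\,c(m)|Du|^\gamma=F(x,m) & \text{in }\T^d\times(0,T),\\
\partial_tm-\Delta m-\dv\big(m\,c(m)|Du|^{\gamma-2}Du\big)=0 & \text{in }\T^d\times(0,T),\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=u_T.
\end{cases}
\end{equation}
Here $1<\gamma\le 2$, and $c:(0,\infty)\to(0,\infty)$ is nonincreasing, so that motion is more expensive in a crowd. The model case, due to Lions \cite{Lions}, is $c(m)=m^{-\alpha}$. Its Hamiltonian is undefined at $m=0$, so a classical theory needs a lower bound on $m$. The strong maximum principle does not supply one, because the drift may blow up as $m$ vanishes. We show that for this model no such bound holds in general, and we give a condition on $c$ and the data under which it does. Notation, including the definition of a classical solution, is in Section~\ref{sec:setup}.

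Lions proved uniqueness for the model case when $F$ is increasing in $m$ and $\alpha\le4/\gamma'$. Stationary problems with a source of new agents were solved classically by Gomes and Mitake \cite{GM} and by Evangelista and Gomes \cite{EG}. For time-dependent problems, short-time existence was proved by Gomes and Voskanyan \cite{GV}, Graber \cite{Graber}, and Cirant, Gianni and Mannucci \cite{CGM}. Achdou and Porretta \cite{AP} constructed solutions for every horizon, in a weak sense that allows $m$ to vanish. These works leave open whether $m$ can really vanish, and hence whether classical solutions exist for all $T$. The difficulty is different from that of separable systems, where the obstacle is the growth of the coupling for large $m$ \cite{CG}.

Our study is motivated by the interiority estimate of \cite[Theorem 1.1]{GMWZ} for MFG on a finite graph. There the noise and the controlled flux share one mobility, the logarithmic mean. The noise is the flux generated by the potential $\log\mu$, which is unbounded near the boundary of the simplex, so it prevails over the flux generated by any bounded potential. The proof in \cite{GMWZ} propagates smallness in space and then bounds from below the waiting time needed to reduce the density by a fixed factor. These times have a divergent sum, so the boundary is never reached, and a fixed point argument produces classical solutions.

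For $\gamma=2$, system \eqref{eq:mfg} has the same structure. Set
\begin{equation}\label{eq:G}
\theta(m):=m\,c(m),\qquad G(m):=\int_1^m\frac{d\xi}{\theta(\xi)}.
\end{equation}
Then the second equation reads $\partial_tm=\dv\big(\theta(m)D(G(m)+u)\big)$. The diffusion should therefore prevail when $G(0^+)=-\infty$, and our first result confirms this.

\begin{theorem}[Quantitative interiority]\label{thm:interior}
Let $\gamma=2$. Let $c$ be smooth, positive and nonincreasing, and let $F$ be smooth and bounded on $\T^d\times(0,\infty)$. Then every classical solution of \eqref{eq:mfg} satisfies
\begin{equation}\label{eq:interior}
2G(m(x,t))\ge 2G(\min m_0)-\osc u_T-T\osc F,\qquad (x,t)\in\T^d\times[0,T].
\end{equation}
\end{theorem}

The second result is the existence theorem that follows from this bound.

\begin{theorem}[Classical solutions]\label{thm:existence}
Let $\gamma$, $c$ and $F$ be as in Theorem~\ref{thm:interior}, and suppose that
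\begin{equation}\label{eq:size}
\osc u_T+T\osc F<2\int_0^{\min m_0}\frac{dm}{m\,c(m)}\in(0,+\infty].
\end{equation}
Then \eqref{eq:mfg} has a smooth solution with $m>0$. It is the only classical solution if $F$ is nondecreasing in $m$ and $-mc'(m)\le\alpha c(m)$ for some $\alpha<2$.
\end{theorem}

When the integral diverges, there is no restriction on $d$, on $T$ or on the size of the data. For $c(m)=m^{-\alpha}$ the right-hand side of \eqref{eq:size} equals $2(\min m_0)^\alpha/\alpha$.

Our main result shows that a restriction of this kind is necessary for singular congestion. We fix $1<\gamma\le2$, $0<\alpha<4/\gamma'$ and $\beta:=\alpha/(\gamma-1)$. We consider a positive function $c\in C^1((0,\infty))$ and a continuous nondecreasing function $f$ on $[0,\infty)$ such that, for all $m>0$,
\begin{align}
&0\le-mc'(m)\le\alpha c(m),\qquad c(m)\le\Lambda m^{-\alpha},\label{as:c}\\
&0\le f(m)\le\Lambda(m^s+m^q),\label{as:f}
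\end{align}
where $\Lambda>0$ and $0<s\le\min\{\beta,q\}$. We set
\begin{equation}\label{eq:N}
k:=\max\Big\{1+\gamma',\ \frac{(1+q)\beta}{s}\Big\},\qquad N:=k+1+\gamma',
\end{equation}
and assume that $c$ is singular enough for
\begin{equation}\label{as:osgood}
\int_0^1c(m)^{-\frac1{(\gamma-1)N}}\,\frac{dm}m<\infty.
\end{equation}
These hypotheses hold for $c(m)=m^{-\alpha}$, together with $f=0$, any positive power $f(m)=m^q$, or any nondecreasing Lipschitz function with $f(0)=0$.

\begin{theorem}[Formation of vacuum]\label{thm:vacuum}
Assume \eqref{as:c}--\eqref{as:osgood}. Let $m_0$, $u_T$ and $V$ be smooth even functions of $x_1$ alone, with $V'<0$ on $(0,\frac12)$. For $\sigma\ge1$ and $\eps\in[0,1]$, let $(\mathrm P_{\sigma,\eps})$ denote system \eqref{eq:mfg} with $c(m)$ replaced by $c(m+\eps)$ and with
\[
F(x,m)=\sigma V(x_1)+f(m).
\]
\begin{enumerate}
\item[(i)] There is $\sigma_0$ such that $(\mathrm P_{\sigma,0})$ has no classical solution whenever $\sigma\ge\sigma_0$ and $T\ge1$.
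\item[(ii)] Given $T>0$, $r\in(0,\frac12)$ and $\tau\in(0,\frac T2)$, there are $\sigma_1$ and $C$ with the following property. If $\sigma\ge\sigma_1$, then $(\mathrm P_{\sigma,0})$ has no classical solution, and for $\eps\in(0,1]$ every classical solution of $(\mathrm P_{\sigma,\eps})$ satisfies
\[
\int_\tau^{T-\tau}\!\!\int_{\{|x_1|\le r\}}m^{1+\beta}\,dx\,dt\le C\eps^{1+3\beta}.
\]
\end{enumerate}
\end{theorem}

If $\gamma=2$, $c$ is smooth, and $f$ is smooth and bounded, the solutions in (ii) exist by Theorem~\ref{thm:existence}. Every limit of their densities as $\eps\to0$ vanishes on a cylinder, which fills as much of $\T^d\times[0,T]$ as we wish once $\sigma$ is large.

As an example, take $\gamma=2$, $c(m)=m^{-\alpha}$ with $0<\alpha<2$, $m_0\equiv1$, $u_T\equiv0$ and $F=\sigma\cos(2\pi x_1)$. There is a unique classical solution if $\sigma T<1/\alpha$, and there is none if $\sigma\ge\sigma_0$ and $T\ge1$. For weaker singularities, Theorems~\ref{thm:existence} and~\ref{thm:vacuum} place the transition among the powers of $\log(1/m)$. They do not determine the exact power; see Remark~\ref{rmk:gap}.

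Section~\ref{sec:interior} proves Theorem~\ref{thm:interior}. The function $u+2G(m)$ is a supersolution of a forward parabolic equation (Lemma~\ref{lem:psi}), so we can argue at its minimum, where the diffusion wins. For constant $c$ this substitution is the Hopf--Cole transformation used in \cite{GLL,CLLP}. The new observation is that congestion adds a term of the favorable sign.

Section~\ref{sec:classical} recalls Lions' uniqueness argument and proves Theorem~\ref{thm:existence} by a fixed point argument in which \eqref{eq:interior} removes the singularity.

Section~\ref{sec:vacuum} proves Theorem~\ref{thm:vacuum} in two steps that resemble those of \cite{GMWZ}, with the inequalities reversed. A localized duality identity propagates smallness to a smaller cylinder (Lemma~\ref{lem:propagation}). This bounds from \emph{above} the waiting time needed to halve a weighted local mass (Lemma~\ref{lem:waiting}), and \eqref{as:osgood} makes the waiting times summable. The iteration is of De Giorgi type and is related to the energy method for dead cores of scalar equations \cite{DV,ADS}. Integral conditions like \eqref{as:osgood} go back to the strong maximum principle of V\'azquez \cite{Vazquez}. In our setting the density equation has no absorption term, and the duality with $u$ takes its place.

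\subsection{Notations and preliminaries}\label{sec:setup}

We write $\T^d=\R^d/\mathbb Z^d$, $\gamma'=\gamma/(\gamma-1)$, and $\osc g=\sup g-\inf g$. Throughout, $m_0$ and $u_T$ are smooth, $m_0>0$ and $\int_{\T^d}m_0=1$. The function $F$ is continuous on $\T^d\times(0,\infty)$.

A \emph{classical solution} of \eqref{eq:mfg} is a pair $(u,m)$ with the following properties:
\begin{itemize}
\item $u$, $\partial_tu$, $Du$, $D^2u$, $m$ and $Dm$ are continuous on $\T^d\times[0,T]$, and $m>0$ there;
\item the first equation and the initial and terminal conditions hold pointwise;
\item the second equation holds in the sense of distributions.
\end{itemize}
We ask little of $m$ because $|p|^{\gamma-2}p$ is not differentiable when $\gamma<2$. This only strengthens the nonexistence statements. If $\gamma=2$ and $c,F$ are smooth, every classical solution is smooth, by the bootstrap at the end of Section~\ref{sec:classical}. In all cases $\int_{\T^d}m(\cdot,t)=1$ for every $t$.

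\section{Interiority estimates for the density}\label{sec:interior}

In this section the hypotheses are those of Theorem~\ref{thm:interior}, and $(u,m)$ is a classical solution.

\begin{lemma}[The forward potential]\label{lem:psi}
The function $\psi:=u+2G(m)$ satisfies
\begin{equation}\label{eq:psi}
\partial_t\psi-\Delta\psi-\tfrac12\theta'(m)|D\psi|^2=-\tfrac12\,mc'(m)|Du|^2-F(x,m).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=G(m)$. Then $\partial_tm=\theta(m)\partial_tg$ and $Dm=\theta(m)Dg$. Dividing the second equation of \eqref{eq:mfg} by $\theta(m)$ gives
\[
\partial_tg=\Delta g+\Delta u+\theta'(m)\big(|Dg|^2+Dg\cdot Du\big).
\]
We add twice this identity to $\partial_tu=-\Delta u+\frac12c(m)|Du|^2-F$. Since $4(|Dg|^2+Dg\cdot Du)=|D\psi|^2-|Du|^2$, the result is
\[
\partial_t\psi=\Delta\psi+\tfrac12\theta'(m)|D\psi|^2+\tfrac12\big(c(m)-\theta'(m)\big)|Du|^2-F.
\]
Finally, $c-\theta'=-mc'$.
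\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
The Hamiltonian vanishes when $Du=0$. The maximum principle for the first equation therefore gives
\begin{equation}\label{eq:ubounds}
\min u_T+(T-t)\inf F\le u(x,t)\le\max u_T+(T-t)\sup F.
\end{equation}
Let $\eta>0$, and suppose that $\psi+(\sup F+\eta)t$ attains its minimum over $\T^d\times[0,T]$ at a positive time. At that point $D\psi=0$, $\Delta\psi\ge0$ and $\partial_t\psi\le-\sup F-\eta$. This contradicts \eqref{eq:psi}, because $c'\le0$. Letting $\eta\to0$ and using the lower bound in \eqref{eq:ubounds} at $t=0$, we obtain
\[
\psi(x,t)\ge\min u_T+T\inf F+2G(\min m_0)-t\sup F.
\]
Subtracting the upper bound in \eqref{eq:ubounds} yields \eqref{eq:interior}.
\end{proof}

\section{Classical solutions of the MFG system}\label{sec:classical}

\subsection{Uniqueness}

The next result is due to Lions \cite{Lions}; see also \cite{AP}. We include the proof because we need it for couplings that are not strictly increasing.

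\begin{proposition}[Uniqueness]\label{prop:unique}
Let $1<\gamma\le2$. Suppose that $F$ is nondecreasing in $m$, and that $c\in C^1((0,\infty))$ is positive with $0\le-mc'\le\alpha c$ for some $\alpha<4/\gamma'$. Then \eqref{eq:mfg} has at most one classical solution.
\end{proposition}

\begin{proof}
Let $H(m,p)=c(m)|p|^\gamma/\gamma$. Given two solutions $(u_i,m_i)$, $i=1,2$, put $p_i=Du_i$, $\bar m=m_1-m_2$, $\bar p=p_1-p_2$, and
\[
E:=\big(m_1D_pH(m_1,p_1)-m_2D_pH(m_2,p_2)\big)\cdot\bar p-\big(H(m_1,p_1)-H(m_2,p_2)\big)\bar m.
\]
The quantity $\int(u_1-u_2)\bar m\,dx$ vanishes at $t=0$ and at $t=T$. Differentiating it in time gives
\[
\iint E=-\iint\big(F(x,m_1)-F(x,m_2)\big)\bar m\le0.
\]
At a point where $\bar p\ne0$, $E$ is the average, over the segment of pairs $(m,p)$ from $(m_2,p_2)$ to $(m_1,p_1)$, of
\[
\tfrac1\gamma|c'||p|^\gamma\bar m^2+mc'|p|^{\gamma-2}(p\cdot\bar p)\,\bar m+mD^2_{pp}H\,\bar p\cdot\bar p.
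\]
This expression is integrable along the segment because $\gamma>1$. We have $D^2_{pp}H\ge(\gamma-1)c|p|^{\gamma-2}I$. By Young's inequality, the expression is therefore at least
\[
\Big((\gamma-1)c-\frac\gamma4\,m|c'|\Big)m|p|^{\gamma-2}|\bar p|^2\ge\Big(\gamma-1-\frac{\gamma\alpha}4\Big)mc\,|p|^{\gamma-2}|\bar p|^2,
\]
and so $E>0$. At a point where $\bar p=0$, we have $E=-\frac1\gamma(c(m_1)-c(m_2))\bar m|p_1|^\gamma\ge0$.

It follows that $E\equiv0$. Hence $p_1=p_2$, and $c(m_1)=c(m_2)$ wherever $p_1\neq0$. Thus $m_1$ and $m_2$ solve the same linear Fokker--Planck equation with a bounded drift, so $m_1=m_2$. The first equation then gives $\partial_t(u_1-u_2)=0$, and $u_1=u_2$.
\end{proof}

\subsection{Existence}

Besides the linear Schauder theory, we use two classical facts about equations on $\T^d\times[0,T]$.
\begin{enumerate}
\item[(A)] If $a$ and $g$ are H\"older continuous, the problem $-\partial_tu-\Delta u+a|Du|^2=g$, $u(\cdot,T)=u_T$, has a unique $C^{2,1}$ solution. Moreover, $\|Du\|_\infty$ is bounded in terms of $\|a\|_\infty$, $\|g\|_\infty$, $u_T$, $d$ and $T$ only \cite[Chapter V]{LSU}.
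\item[(B)] If $b$ is bounded, the problem $\partial_tm-\Delta m-\dv(mb)=0$, $m(\cdot,0)=m_0$, has a unique weak solution, and this solution is positive. It is H\"older continuous, with exponent and norm controlled by $\|b\|_\infty$, $m_0$, $d$ and $T$ \cite[Chapter III]{LSU}, \cite{Aronson}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \eqref{eq:size}, there is $\delta\in(0,\min m_0]$ such that
\[
2G(\min m_0)-2G(\delta)=\osc u_T+T\osc F.
\]
Choose a smooth nondecreasing function $\pi:\R\to[\delta/4,\infty)$ with $\pi(m)=m$ for $m\ge\delta/2$. Set $\tilde c=c\circ\pi$ and $\tilde F(x,m)=F(x,\pi(m))$. Both functions are smooth and bounded, $\tilde c$ is nonincreasing, and $\osc\tilde F\le\osc F$.

Given a H\"older continuous function $\mu$, let $u$ be the solution in (A) with $a=\tilde c(\mu)/2$ and $g=\tilde F(x,\mu)$. Let $\mathcal T(\mu)$ be the solution in (B) with $b=\tilde c(\mu)Du$. The bounds in (A) and (B) do not depend on $\mu$. Hence $\mathcal T$ takes values in a fixed closed ball $\mathcal K$ of a parabolic H\"older space $C^{\nu,\nu/2}$. This ball is convex, and compact for the uniform norm.

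For $\mu\in\mathcal K$, the Schauder estimates bound $u$ in $C^{2+\nu,1+\nu/2}$. Compactness and the uniqueness statements in (A) and (B) then show that $\mathcal T:\mathcal K\to\mathcal K$ is continuous for the uniform norm. Schauder's fixed point theorem provides $m=\mathcal T(m)>0$.

The flux $m\tilde c(m)Du$ is H\"older continuous, so $Dm$ is H\"older continuous. The divergence of the flux is then H\"older continuous too, and $m\in C^{2+\nu,1+\nu/2}$. Repeating the Schauder estimates shows that $u$ and $m$ are smooth.

We now apply Theorem~\ref{thm:interior} with $(\tilde c,\tilde F)$. The increasing function associated with $\tilde c$ by \eqref{eq:G} differs from $G$ by a constant on $[\delta/2,\infty)$. Therefore $m\ge\delta$, so $\pi(m)=m$ and $(u,m)$ solves \eqref{eq:mfg}. Uniqueness follows from Proposition~\ref{prop:unique}.
\end{proof}

\section{Formation of vacuum}\label{sec:vacuum}

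\subsection{Reduction to one dimension and global bounds}

In this section the hypotheses are those of Theorem~\ref{thm:vacuum}, and $(u,m)$ is a classical solution of $(\mathrm P_{\sigma,\eps})$ with $\sigma\ge1$ and $\eps\in[0,1]$. The function $c(\cdot+\eps)$ again satisfies \eqref{as:c}. The problem is invariant under $x_1\mapsto-x_1$ and under translations in the other variables. By Proposition~\ref{prop:unique}, $u$ and $m$ are even in $x_1$ and do not depend on the other space variables. We therefore take $d=1$ and write $x=x_1$. In particular, $u_x(0,t)=m_x(0,t)=0$.

We use the abbreviations
\[
e:=c(m+\eps)|u_x|^\gamma,\qquad J:=m\,c(m+\eps)|u_x|^{\gamma-2}u_x,\qquad v:=m^{\frac{1+\beta}2},
\]
and we define the function $\omega:=c^{-1/(\gamma-1)}$. By \eqref{as:c},
\begin{equation}\label{eq:omega}
\omega\text{ is nondecreasing},\qquad\frac{\omega(m)}{m^\beta}\text{ is nonincreasing},\qquad\omega(m)\ge\Lambda^{-\frac1{\gamma-1}}m^\beta.
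\end{equation}
The letter $C$ denotes constants that depend on $\gamma,\alpha,\Lambda,s,q,c,f,V,m_0,u_T$, and from Section~\ref{sec:local} on also on $r$ and $\tau$. They never depend on $\sigma$, $\eps$, $T$ or the solution.

\begin{lemma}[Energy inequality]\label{lem:energy}
There is $\kappa>0$, depending only on $\beta$, such that for every Lipschitz function $\xi$ on $\T\times[0,T]$ and almost every $t$,
\begin{equation}\label{eq:energy}
\frac d{dt}\int\xi^2v^2+\kappa\int\xi^2v_x^2\le C\int\xi^2(me)^{\frac2{\gamma'}}(v^2)^{1-\frac2{\gamma'}}+C\int\big(\xi_x^2+|\xi\xi_t|\big)v^2.
\end{equation}
\end{lemma}

\begin{proof}
We test $m_t=(m_x+J)_x$ with $\xi^2m^\beta$, which is admissible because $m$ is positive and $m_x$ is continuous. This gives
\[
\frac1{1+\beta}\Big(\frac d{dt}\int\xi^2v^2-2\int\xi\xi_tv^2\Big)=-\int(m_x+J)\big(\beta\xi^2m^{\beta-1}m_x+2\xi\xi_xm^\beta\big).
\]
By Young's inequality, the right-hand side is at most
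\[
-\frac\beta2\int\xi^2m^{\beta-1}m_x^2+C\int\xi^2m^{\beta-1}J^2+C\int\xi_x^2v^2.
\]
The quantity $m^{\beta-1}m_x^2$ is a constant multiple of $v_x^2$. Also, $J^2=m^2c(m+\eps)^{2/\gamma}e^{2/\gamma'}$, and $c(m+\eps)^{2/\gamma}\le Cm^{-2\beta/\gamma'}$ by \eqref{as:c}. Hence $m^{\beta-1}J^2\le C(me)^{2/\gamma'}(v^2)^{1-2/\gamma'}$.
\end{proof}

\begin{lemma}[Global bound]\label{lem:global}
We have $\displaystyle\int_0^T\!\!\int_\T m\,\omega(m+\eps)\le C\sigma(1+T)$.
\end{lemma}

\begin{proof}
Differentiating $\int um\,dx$ in time gives
\begin{equation}\label{eq:duality}
\iint\Big(\frac{me}{\gamma'}+mf(m)\Big)\le\int u(\cdot,0)m_0+\|u_T\|_\infty+\sigma T\|V\|_\infty.
\end{equation}
Let $\rho$ solve the heat equation with initial value $m_0$, and put $K=\max m_0$, so that $0\le\rho\le K$. Then
\[
\frac d{dt}\int u\rho=\int\rho\Big(\frac e\gamma-\sigma V-f(m)\Big)\ge-\sigma\|V\|_\infty-K\int f(m).
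\]
Since $f$ is nonnegative and nondecreasing, $Kf(m)\le mf(m)+Kf(K)$. Therefore
\[
\int u(\cdot,0)m_0\le\iint mf(m)+C\sigma(1+T),
\]
and \eqref{eq:duality} yields $\iint me\le C\sigma(1+T)$.

Next take $\xi\equiv1$ in \eqref{eq:energy}. As $\gamma'\ge2$, the right-hand side is at most $\frac\kappa4\int v^2+C\int me$. At each time $m\le1$ at some point of $\T$, so $\int v^2\le2+2\int v_x^2$. It follows that
\[
\frac d{dt}\int v^2+\frac\kappa4\int v^2\le C+C\int me,
\]
whence $\iint v^2\le C\sigma(1+T)$. By \eqref{eq:omega}, $m\,\omega(m+\eps)\le C(m+v^2)$, and the lemma follows.
\end{proof}

\subsection{Propagation of smallness and waiting times}\label{sec:local}

Fix $r\in(0,\frac12)$ and $\tau>0$, and let $R:=\frac12(r+\frac12)$. Let $[t_1,t_2]\subset[0,T]$ be an interval of length greater than $2\tau$. The constants below do not depend on $t_1$ or $t_2$. For $\ell\in[0,1]$, define
\[
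r_\ell:=r+\ell(R-r),\qquad I_\ell:=[t_1+(1-\ell)\tau,\ t_2-(1-\ell)\tau],\qquad Q_\ell:=[0,r_\ell]\times I_\ell.
\]
These cylinders increase with $\ell$. We measure the density on them by
\[
Z(\ell):=\iint_{Q_\ell}m\,\omega(m+\eps).
\]
By \eqref{eq:omega}, $\iint_{Q_\ell}m^{1+\beta}\le CZ(\ell)$.

\begin{lemma}[Spatial propagation of smallness]\label{lem:propagation}
If $0<h\le\ell\le1$, then
\begin{equation}\label{eq:propagation}
\iint_{Q_{\ell-h/2}}(me+\sigma m)\le Ch^{-N}Z(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Let $M(x,t):=\int_0^xm(x',t)\,dx'$ for $0\le x\le R$. Then $0\le M\le1$, and $M$ is nondecreasing in $x$. Since the flux vanishes at $x=0$, $M$ is of class $C^1$ with $M_t=m_x+J$.

Choose $\zeta\in C^1(I_\ell;[0,1])$ that equals $1$ on $I_{\ell-h/2}$, vanishes at the endpoints of $I_\ell$, and satisfies $|\zeta'|\le C/h$. With $k$ as in \eqref{eq:N}, set
\[
y:=r_\ell-x\in[0,1],\qquad\chi(x,t):=\big(y\,\zeta(t)\big)^k\quad\text{on }Q_\ell.
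\]
Note that $\chi_x=-k\chi/y\le0$. Until the last step, all integrals are over $[0,r_\ell]$ or over $Q_\ell$.

\emph{Step 1: a duality identity.} The product $\chi M$ vanishes at $x=0$ and at $x=r_\ell$, so
\[
Y(t):=\int(\chi M)_x\,u\,dx=-\int\chi M\,u_x\,dx.
\]
Taking difference quotients in $t$, we find $Y'=\int(\chi M)_xu_t-\int(\chi M)_tu_x$. We insert $u_t=-u_{xx}+e/\gamma-\sigma V-f(m)$. Because $u_x(0,t)=0$,
\begin{align*}
-\int(\chi M)_xu_{xx}&=\int(\chi_{xx}M+2\chi_xm+\chi m_x)u_x,\\
-\int(\chi M)_tu_x&=-\int(\chi_tMu_x+\chi m_xu_x+\chi me).
\end{align*}
The two terms containing $m_x$ cancel. Also, $-\int(\chi M)_xV=\int\chi MV'$, and $V'\le0$ on $[0,R]$. Since $Y$ vanishes at the endpoints of $I_\ell$, integration in time gives
\begin{multline}\label{eq:identity}
\iint\Big(\frac{\chi me}{\gamma'}+\frac{|\chi_x|Me}{\gamma}+\sigma\chi M|V'|+\chi mf(m)\Big)\\
=\iint\Big((\chi_{xx}-\chi_t)Mu_x+2\chi_xmu_x+|\chi_x|Mf(m)\Big).
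\end{multline}

The potential term controls $\iint\chi M$. Indeed, $|V'|$ is bounded below on $[r/2,R]$. The function $M$ is nondecreasing in $x$, and $y\ge r/4$ on $[r/2,3r/4]$, so $\int_0^{r/2}\chi M\le C\int_{r/2}^{3r/4}\chi M$. Hence there is $\lambda>0$, depending only on $r$, $k$ and $V$, such that
\begin{equation}\label{eq:lambda}
\iint\chi M|V'|\ge2\lambda\iint\chi M.
\end{equation}

\emph{Step 2: the terms containing $u_x$.} For $a\ge0$ and $b>0$, Young's inequality gives
\[
a|u_x|\le\frac{be}\gamma+a^{\gamma'}b^{1-\gamma'}\omega(m+\eps).
\]
Since $k\ge1+\gamma'$, wherever $\chi>0$ we have
\[
(|\chi_{xx}|+|\chi_t|)^{\gamma'}|\chi_x|^{1-\gamma'}\le C\big(y^{k-1-\gamma'}\zeta^k+|\zeta'|^{\gamma'}y^{k-1+\gamma'}\zeta^{k-\gamma'}\big)\le Ch^{-\gamma'}
\]
and $|\chi_x|^{\gamma'}\chi^{1-\gamma'}\le Cy^{k-\gamma'}\le C$. Taking $b=|\chi_x|$ and then $b=\gamma\chi/(2\gamma')$, we obtain
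\begin{align*}
(|\chi_{xx}|+|\chi_t|)M|u_x|&\le\frac{|\chi_x|Me}\gamma+Ch^{-\gamma'}M\,\omega(m+\eps),\\
2|\chi_x|m|u_x|&\le\frac{\chi me}{2\gamma'}+Cm\,\omega(m+\eps).
\end{align*}
Since $\omega$ is nondecreasing and $r_\ell\le1$, Chebyshev's integral inequality gives, at each time,
\[
\int M\,\omega(m+\eps)\le\int m\cdot\int\omega(m+\eps)\le\int m\,\omega(m+\eps).
\]

\emph{Step 3: the coupling.} Where $m\ge kM/y$, we have $|\chi_x|Mf(m)\le\chi mf(m)$. Elsewhere, \eqref{as:f} and $M,y\le1$ give $f(m)\le f(kM/y)\le CM^sy^{-q}$. Using $s\le\beta$ and Young's inequality, we conclude that in both cases
\begin{align*}
|\chi_x|Mf(m)&\le\chi mf(m)+C\chi M\,y^{-1-q}M^s\\
&\le\chi mf(m)+\lambda\chi M+C\chi\,y^{-(1+q)\beta/s}M^{1+\beta}.
\end{align*}
By the choice of $k$, the last term is at most $CM^{1+\beta}$. By Jensen's inequality, $\iint M^{1+\beta}\le\iint m^{1+\beta}\le CZ(\ell)$.

\emph{Step 4: conclusion.} We insert Steps 2 and 3 in \eqref{eq:identity} and use \eqref{eq:lambda} and $\sigma\ge1$. This gives
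\[
\iint_{Q_\ell}\chi\,(me+\sigma M)\le Ch^{-\gamma'}Z(\ell).
\]
On $Q_{\ell-h/2}$ we have $\chi\ge h^k/C$. For $t\in I_{\ell-h/2}$, the monotonicity of $M$ yields
\[
\int_0^{r_\ell}\chi M\,dx\ge M(r_{\ell-h/2},t)\int_{r_{\ell-h/2}}^{r_\ell}y^k\,dx\ge\frac{h^{k+1}}C\int_0^{r_{\ell-h/2}}m\,dx.
\]
Since $N=k+1+\gamma'$, this proves \eqref{eq:propagation}.
\end{proof}

\begin{lemma}[Gain of integrability]\label{lem:gain}
If $0<h\le\ell\le1$, then
\[
\iint_{Q_{\ell-h}}m^{2+2\beta}\le C\big(h^{-N}Z(\ell)\big)^2.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:energy}, take $\xi$ even in $x$, with $0\le\xi\le1$ and $|\xi_x|+|\xi_t|\le C/h$. For $x\in[0,\frac12]$, let it equal $1$ on $Q_{\ell-h}$ and vanish outside $Q_{\ell-h/2}$. We have $(me)^{2/\gamma'}(v^2)^{1-2/\gamma'}\le me+v^2$. Integrating in time, and using Lemma~\ref{lem:propagation} and $N\ge2$, we get
\[
\sup_{t\in I_{\ell-h}}\int_0^{r_{\ell-h}}v^2\,dx+\iint_{Q_{\ell-h}}(v^2+v_x^2)\le Ch^{-N}Z(\ell).
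\]
On an interval of length between $r$ and $1$, we have $\sup v^2\le C\int(v^2+v_x^2)$. Hence $\int v^4\le C\int v^2\cdot\int(v^2+v_x^2)$ on $[0,r_{\ell-h}]$ at each time. Integrating over $I_{\ell-h}$ proves the claim.
\end{proof}

The next lemma bounds the loss in space and time needed to halve $Z$. This loss tends to zero with the density. On a graph, by contrast, the waiting time of \cite[Lemma 2.2]{GMWZ} is bounded below.

\begin{lemma}[Waiting time estimate]\label{lem:waiting}
There is a constant $C_0$ with the following property. Let $z>0$ and $\ell\in(0,1]$, and set
\[
\delta:=(\sigma^2z)^{\frac1{1+3\beta}},\qquad h:=\Big(\frac{C_0\,\omega(\delta)}\sigma\Big)^{1/N}.
\]
If $Z(\ell)\le z$, $\delta\ge\eps$ and $h\le\ell$, then $Z(\ell-h)\le z/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, $\omega(m+\eps)\le\omega(\delta+\eps)$ if $m\le\delta$, and $\omega(m+\eps)\le\omega(\delta+\eps)(m/\delta)^\beta$ if $m>\delta$. Moreover, $\omega(\delta+\eps)\le2^\beta\omega(\delta)$. Therefore
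\[
m\,\omega(m+\eps)\le2^\beta\omega(\delta)\big(m+\delta^{-1-2\beta}m^{2+2\beta}\big).
\]
We integrate over $Q_{\ell-h}$ and apply Lemmas~\ref{lem:propagation} and~\ref{lem:gain}. With a constant $C$ that does not depend on $C_0$,
\[
Z(\ell-h)\le C\omega(\delta)\Big(\frac z{\sigma h^N}+\frac{z^2}{\delta^{1+2\beta}h^{2N}}\Big)=Cz\Big(\frac1{C_0}+\frac{\sigma^2z}{C_0^2\,\delta^{1+2\beta}\omega(\delta)}\Big).
\]
Since $\sigma^2z=\delta^{1+3\beta}\le C\delta^{1+2\beta}\omega(\delta)$, the right-hand side is at most $z/2$ when $C_0$ is large.
\end{proof}

\subsection{Summation of the waiting times}

\begin{proposition}[Extinction]\label{prop:extinction}
For every $A\ge1$ there is $\sigma_*$, depending only on $A$ and on the quantities that determine $C$, such that
\[
\sigma\ge\sigma_*\quad\text{and}\quad Z(1)\le A\sigma\qquad\text{imply}\qquad Z(0)\le\eps^{1+3\beta}.
\]
\end{proposition}

\begin{proof}
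For $j\ge0$, let $z_j:=2^{-j}A\sigma$, and let $\delta_j$ and $h_j$ be the numbers associated with $z_j$ in Lemma~\ref{lem:waiting}. The $\delta_j$ form a geometric sequence with ratio $2^{-1/(1+3\beta)}$, and $\delta_0=(A\sigma^3)^{1/(1+3\beta)}\ge1$. Since $\omega$ is nondecreasing,
\[
\sum_{j\ge0}h_j\le C\sigma^{-1/N}\int_0^{2\delta_0}\omega(m)^{1/N}\,\frac{dm}m.
\]
The integral over $(0,1)$ is finite by \eqref{as:osgood}, and $\omega(m)\le\omega(1)m^\beta$ for $m\ge1$. Hence
\[
\sum_{j\ge0}h_j\le C\Big(\frac{\delta_0^\beta}\sigma\Big)^{1/N}=C\Big(\frac{A^\beta}\sigma\Big)^{\frac1{(1+3\beta)N}}.
\]
We choose $\sigma_*\ge1$ so that the right-hand side is less than $1$ for $\sigma\ge\sigma_*$.

Set $\ell_j:=1-\sum_{i<j}h_i$, so that $h_j\le\ell_j\le1$. We have $Z(\ell_0)\le z_0$. By Lemma~\ref{lem:waiting} and induction, $Z(0)\le Z(\ell_{j+1})\le z_{j+1}$ for every $j$ with $\delta_j\ge\eps$.

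If $\eps=0$, this holds for all $j$, and $Z(0)=0$. If $\eps>0$, let $j$ be the last index with $\delta_j\ge\eps$; it exists because $\delta_0\ge1$. Then $Z(0)\le z_{j+1}=\sigma^{-2}\delta_{j+1}^{1+3\beta}\le\eps^{1+3\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vacuum}]
For (i), suppose that $T\ge1$ and that $(u,m)$ is a classical solution of $(\mathrm P_{\sigma,0})$. Take $r=\tau=\frac14$. The interval $[0,T]$ contains $\lfloor T\rfloor$ nonoverlapping intervals of length one, and $1+T\le3\lfloor T\rfloor$. By Lemma~\ref{lem:global}, one of them, $[t_1,t_2]$, satisfies $Z(1)\le A\sigma$, with $A\ge1$ independent of $T$ and $\sigma$. If $\sigma\ge\sigma_0:=\sigma_*$, Proposition~\ref{prop:extinction} gives $Z(0)=0$. This contradicts $m>0$.

For (ii), take $[t_1,t_2]=[0,T]$. Lemma~\ref{lem:global} gives $Z(1)\le A\sigma$, where $A\ge1$ now depends on $T$ but not on $\sigma$ or $\eps$. Let $\sigma_1$ be the corresponding $\sigma_*$. For $\sigma\ge\sigma_1$, the evenness of $m$ and Proposition~\ref{prop:extinction} yield
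\[
\int_\tau^{T-\tau}\!\!\int_{-r}^rm^{1+\beta}\,dx\,dt\le CZ(0)\le C\eps^{1+3\beta}.
\]
For $\eps>0$ this is the stated bound. For $\eps=0$ it again contradicts $m>0$.
\end{proof}

\begin{remark}[Logarithmic singularities]\label{rmk:gap}
Let $\gamma=2$, $0<\alpha<2$ and $a>0$, and consider
\[
c(m)=(1+m)^{-\alpha}\Big(\log\Big(e^{a/\alpha}+\frac1m\Big)\Big)^a,
\]
where $e$ now denotes Euler's number. This function satisfies \eqref{as:c}. If $a\le1$, the integral in \eqref{eq:size} diverges, so classical solutions exist for every horizon and all smooth data with $F$ bounded. If $f=0$, we may take $s=q=\beta$ in \eqref{eq:N}, which gives $N=6$. Theorem~\ref{thm:vacuum} then applies whenever $a>6$. We do not know what happens for $1<a\le6$. Our proof of Theorem~\ref{thm:vacuum} also leaves aside Hamiltonians with $\gamma>2$ and the endpoint $\alpha=4/\gamma'$.
\end{remark}

\end{document}
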